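\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\PP}[2]{\mathcal{P}(^{#1}#2)}
\newcommand{\Preg}[2]{\mathcal{P}_r(^{#1}#2)}
\newcommand{\Po}[2]{\mathcal{P}_o(^{#1}#2)}
\newcommand{\LL}[2]{\mathcal{L}(^{#1}#2)}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{Spaces of Polynomials on Banach Spaces with Isometric Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We construct Banach spaces $E$ and $F$, real or complex, whose duals are
\emph{isometrically} isomorphic, such that for every $n\ge2$ the space of
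$n$-homogeneous polynomials on $E$ has cardinality $\cc$, while that on $F$ has
cardinality $2^{\cc}$. Thus the problem of D\'iaz and Dineen has a negative
answer even in its isometric form. In the other direction, we prove that
isometric duals give isometric spaces of polynomials whenever one of the two
spaces does not contain $\ell_1$ or is a Banach lattice. No Arens regularity is
assumed. We also show that the dual lattice of any Banach lattice determines its
regular and its orthogonally additive polynomials.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{{\bf Keywords:} Homogeneous polynomial; Isometric predual; Arens
extension; Banach lattice; Orthogonally additive.}
\footnotetext{{\bf MSC(2020):} 46G25; 46B04; 46B10; 46B26; 46B42.}}

\section{Introduction}

A Banach space $E$ is a \emph{predual} of the Banach space $Z$ if $E'$ is
isometrically isomorphic to $Z$. Two preduals of one space need not be
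isomorphic, as the spaces $C(K)$ with $K$ countably infinite show. Nevertheless
they have the same linear forms, and by changing one variable at a time one sees
that they have the same $n$-linear forms for every $n$. This procedure can
destroy the symmetry of a form, so it does not apply to polynomials. In 1998,
D\'iaz and Dineen \cite{DD} asked whether the spaces $\PP nE$ and $\PP nF$ of
$n$-homogeneous polynomials are isomorphic whenever $E'$ and $F'$ are. They
proved this when $E'$ has the Schur property and the approximation property.

Cabello S\'anchez, Castillo and Garc\'ia \cite{CCG} and Lassalle and Zalduendo
\cite{LZ} then gave positive answers under hypotheses of Arens regularity. The
first of these papers also covers spaces that are isomorphic to their squares.
The second shows that the weakly continuous, the integral and the extendible
polynomials are always determined by the dual. Vector valued versions are due to
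Carando and Lassalle \cite{CL}. In the reverse direction, Boyd and Lassalle
\cite{BL} showed that isometries between spaces of approximable polynomials on
real Banach spaces come from isometries of the duals.

The theory of Banach lattices supplies further evidence. Boyd, Ryan and
Snigireva \cite{BRS} identified the orthogonally additive $n$-homogeneous
polynomials on $C(K)$, with the supremum norm and with the regular norm, with
the measures on $K$ under explicit norms. These norms can be computed from the
Banach lattice $C(K)'$ alone. More recently, Boyd and Miranda \cite{BM} proved
that lattice isomorphic duals give lattice isomorphic spaces of regular and of
orthogonally additive polynomials, provided that the dual norm is order
continuous. They observe that this hypothesis is equivalent to Arens
regularity, and they record the problem of D\'iaz and Dineen as open.

This paper is about the isometric form of the problem: must two preduals of the
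same space have the same polynomials? Our main result, Theorem~\ref{t:main},
shows that they need not. There are Banach spaces $E$ and $F$ with isometrically
isomorphic duals such that, for every $n\ge2$, there is not even a bijection
between $\PP nE$ and $\PP nF$. In the complex case the same is true of the usual
algebras of holomorphic functions. The example applies a fortiori to the
isomorphic form of the problem. The spaces are not separable, and we leave the
separable case open.

We also show that an isometry of the duals is a strong hypothesis. It yields an
isometry between $\PP nE$ and $\PP nF$ if $E$ does not contain $\ell_1$
(Theorem~\ref{t:l1}) or if $E$ is a Banach lattice (Theorem~\ref{t:lattice}).
Both classes contain spaces that are not Arens regular \cite{Leung,ACG}. The
method removes the order continuity hypothesis from the scalar valued results of
Boyd and Miranda mentioned above (Theorem~\ref{t:regular}). The main tool here is
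a continuity argument from the work of Godefroy on unique preduals \cite{God}.

The example starts from the sign rule of the exterior algebra, which is
symmetric on even words and alternating on odd words. The space $E$ is spanned
by odd words and $F$ by even words. Appending a letter, and letting it tend to
infinity, carries each dual into the other. The difficulty is to make this
operation an isometry. We do so by correcting the sign rule with functions that
converge to a symmetry in the bidual of $C(\{-1,1\}^{\N})$. We then join
continuum many copies of the resulting spaces in such a way that each polynomial
on $E$ depends on only countably many of them. Many alternating forms on $E$
survive, and they correspond to quadratic forms on $F$. The last step borrows the
use of lacunary weights from Maurey and Rosenthal \cite{MR}, and the idea of
forcing countable supports from Shelah and Stepr\=ans \cite{SS}.

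\subsection*{Preliminaries}

Banach spaces may be real or complex, and Banach lattices are real. We write
$B_E$ for the closed unit ball of $E$, $\LL nE$ for the space of bounded
$n$-linear forms on $E$, and $\cc$ for the cardinality of the continuum. Each
$P\in\PP nE$ has the form $P(x)=A(x,\dots,x)$ for a unique symmetric
$A\in\LL nE$, and $\|P\|=\sup_{x\in B_E}|P(x)|$. A general reference is
\cite{Dineen}.

A bilinear form $B\in\LL2E$ has two \emph{Arens extensions} to $E''$,
\[
B_1(\xi,\eta)=\lim_{x\to\xi}\lim_{x'\to\eta}B(x,x'),\qquad
B_2(\xi,\eta)=\lim_{x'\to\eta}\lim_{x\to\xi}B(x,x'),
\]
where the limits are taken along bounded weak$^*$ convergent nets in $E$. The
form $B_i$ is weak$^*$ continuous in its $i$th variable, and the two extensions
agree if one of the arguments lies in $E$. The space $E$ is \emph{Arens regular}
if $B_1=B_2$ for every $B$. The Aron--Berner extension of $P$ is
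\[
\overline P(\xi)=\lim_{x_1\to\xi}\cdots\lim_{x_n\to\xi}A(x_1,\dots,x_n).
\]
Davie and Gamelin \cite{DG} proved that $\|\overline P\|=\|P\|$. Their proof is
valid for either scalar field.

Let $E$ be a Banach lattice. The polynomial $P$ is \emph{positive} if $A$ is
nonnegative on positive arguments. The differences of positive polynomials form
the Banach lattice $\Preg nE$ of \emph{regular} polynomials, with the norm
$\|P\|_r=\|\,|P|\,\|$. We call $P$ \emph{orthogonally additive} if
$P(x+y)=P(x)+P(y)$ for disjoint $x,y$. This holds if and only if $A$ is
\emph{orthosymmetric}, that is, $A$ vanishes whenever two of its arguments are
disjoint. These polynomials form a sublattice $\Po nE$ of $\Preg nE$; see
\cite{BB,BRS}. Every element of $\Po n{C(K)}$ has the form
$x\mapsto\int_K x^n\,d\mu$ for a measure $\mu$ \cite{PV,BLL}. For the standard
facts about Banach lattices that we use, see \cite{AB}.

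\section{Polynomials on preduals not containing $\ell_1$}

Let $s\colon E'\to F'$ be an isomorphism. It induces an operator
$J\colon F\to E''$, given by $(Jy)(\varphi)=(s\varphi)(y)$. For $P\in\PP nE$ we
put $\bar sP=\overline P\circ J$.

\begin{definition}
The isomorphism $s$ is \emph{balanced} if $B_1(Jy,Jy')=B_2(Jy,Jy')$ for every
$B\in\LL2E$ and all $y,y'\in F$.
\end{definition}

The first result isolates what the arguments of \cite{CCG,LZ} require.

\begin{proposition}\label{p:transfer}
If $s$ is balanced, then $\bar s$ is an isomorphism of $\PP nE$ onto $\PP nF$.
If $s$ is also an isometry, then so is $\bar s$.
\end{proposition}

\begin{proof}
Consider bounded $n$-linear forms in which each variable ranges over $E$ or over
$F$, the $i$th variable ranging over $E$. Let $s_i$ be the operation that
applies $s$ in the $i$th variable, the others being held fixed. It is
invertible, and its inverse applies $s^{-1}$ in the same way. For a bilinear
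form we have
\[
(s_1s_2B)(y,y')=B_1(Jy,Jy'),\qquad (s_2s_1B)(y,y')=B_2(Jy,Jy').
\]
Holding $n-2$ variables fixed, we obtain $s_is_j=s_js_i$ for $i\ne j$. Hence the
bijection
\[
\Phi=s_1\cdots s_n\colon\LL nE\to\LL nF
\]
does not depend on the order of its factors, and so it commutes with
permutations of the variables. Therefore $\Phi$ and $\Phi^{-1}$ preserve
symmetric forms. On polynomials they induce $\bar s$ and $\overline{s^{-1}}$.
By the theorem of Davie and Gamelin, these have norms at most $\|s\|^n$ and
$\|s^{-1}\|^n$.
\end{proof}

When $s$ is an isometry we use it to identify $E'$ and $F'$ with a single space
$Z$. Then $E$ and $F$ are subspaces of $Z'$, and $J$ is the inclusion. The ball
$B_{Z'}$ will carry the weak$^*$ topology. The next lemma is Godefroy's argument
\cite{God}, in the form that we need.

\begin{lemma}\label{l:godefroy}
Let $\zeta\in Z''$. Suppose that, for each $\eps>0$, every nonempty open subset
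of $B_{Z'}$ contains a nonempty open set on which $\zeta$ oscillates by at most
$\eps$. If $z\in Z$ agrees with $\zeta$ on $E$, then $z$ agrees with $\zeta$ on
$F$.
\end{lemma}

\begin{proof}
Let $w$ be the element of $Z=F'$ that agrees with $\zeta$ on $F$, and suppose
that $w\neq z$. For some $\eps>0$ the open set
$\{\xi\in B_{Z'}:|\xi(z-w)|>2\eps\}$ is nonempty. It contains a nonempty open
set $O$ on which both $\zeta$ and $w$ oscillate by at most $\eps$. By
Goldstine's theorem, $O$ contains a point $x\in E$ and a point $y\in F$. Then
\[
|z(x)-w(x)|\le|\zeta(x)-\zeta(y)|+|w(y)-w(x)|\le2\eps,
\]
which is a contradiction.
\end{proof}

\begin{theorem}\label{t:l1}
Suppose that $E$ contains no isomorphic copy of $\ell_1$. Then every isometric
isomorphism $s\colon E'\to F'$ is balanced. Consequently $\PP nE$ and $\PP nF$
are isometrically isomorphic for every $n$.
\end{theorem}

\begin{proof}
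Taking real parts, we may assume that the scalars are real, since a complex
space that contains real $\ell_1$ also contains complex $\ell_1$ \cite{Dor}. We
use a theorem of E.~Saab and P.~Saab \cite{Saab}: if $E$ does not contain
$\ell_1$, then the restriction of any element of $E''$ to any nonempty weak$^*$
compact subset of $E'$ has a point of weak$^*$ continuity.

Let $B\in\LL2E$ and $y\in F$. Define $R\colon E\to Z$ by $Rx=B(x,\cdot)$, and
let $\zeta=B_1(y,\cdot)\in Z''$. Then $\zeta=y\circ R'$, where the transpose
$R'\colon Z'\to E'$ is weak$^*$ continuous. Let $O$ be a nonempty open subset of
$B_{Z'}$, and let $C$ be the weak$^*$ closure of $R'(O)$. Given $\eps>0$, there
is a weak$^*$ open set $W$ that meets $C$ and such that $y$ oscillates by at
most $\eps$ on $W\cap C$. Then $O\cap(R')^{-1}(W)$ is a nonempty open set on
which $\zeta$ oscillates by at most $\eps$.

Thus Lemma~\ref{l:godefroy} applies to $\zeta$. The functional $B_2(y,\cdot)$ is
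weak$^*$ continuous, so it belongs to $Z$, and it agrees with $\zeta$ on $E$.
Therefore it agrees with $\zeta$ on $F$.
\end{proof}

\section{Polynomials on Banach lattices}

Let $E$ be a Banach lattice. We write $E^\sharp$ for the band in $E''$ of order
continuous functionals on $E'$, and $I\subset E^\sharp$ for the ideal generated
by $E$. We need three facts.
\begin{enumerate}
\item[(i)] If $a\in E^+$, the order interval $[-a,a]$ of $E$ is weak$^*$ dense
in the order interval $[-a,a]$ of $E''$. This follows from the bipolar theorem.
\item[(ii)] By Nakano's carrier theorem, no nonzero element of $E^\sharp$ is
disjoint from all of $E$. Hence each positive $\xi\in E^\sharp$ is the supremum,
and the weak$^*$ limit, of the increasing net $(\xi\wedge a)_{a\in E^+}$ in $I$.
\item[(iii)] If a bounded bilinear form on $E''$ is evaluated on two order
bounded nets, then the two iterated limits are equal whenever both exist.
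Indeed, the nets are bounded in a principal ideal, which is a $C(K)$ space, and
every operator from $C(K)$ to $C(K)'$ is weakly compact \cite{Gro}.
\end{enumerate}

\begin{proposition}\label{p:band}
For every $B\in\LL2E$ the forms $B_1$ and $B_2$ agree on
$E^\sharp\times E^\sharp$. If $B$ is symmetric and orthosymmetric, they vanish
on every pair of disjoint elements of $E^\sharp$.
\end{proposition}

\begin{proof}
Put $X_0=E$, $X_1=I$ and $X_2=E^\sharp$. We prove that $B_1=B_2$ on
$X_i\times X_j$, by induction on $i+j$. This is clear if $i=0$ or $j=0$.
Otherwise, let $\xi\in X_i$ and $\eta\in X_j$ be positive. By (i) and (ii) they
are weak$^*$ limits of order bounded nets $(\xi_\alpha)$ in $X_{i-1}$ and
$(\eta_\beta)$ in $X_{j-1}$. The inductive hypothesis and the continuity
properties of $B_1$ and $B_2$ give
\begin{align*}
B_1(\xi,\eta)&=\lim_\alpha B_2(\xi_\alpha,\eta)
=\lim_\alpha\lim_\beta B_1(\xi_\alpha,\eta_\beta),\\
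B_2(\xi,\eta)&=\lim_\beta B_1(\xi,\eta_\beta)
=\lim_\beta\lim_\alpha B_1(\xi_\alpha,\eta_\beta).
\end{align*}
These are equal by (iii).

Now let $B$ be symmetric and orthosymmetric, and let $\xi,\eta\in E^\sharp$ be
disjoint. We may assume that they are positive. By (ii) and the first formula
above, we may also assume that $\xi,\eta\le a$ for some $a\in E^+$. Identify the
principal ideal of $E$ generated by $a$ with $C(K)$, and let
$\iota\colon C(K)\to E$ be the inclusion. By (i), $\xi-\eta=\iota''f$ for some
$f\in C(K)''$. Since $\iota''$ is a lattice homomorphism, $\xi=\iota''f^+$ and
$\eta=\iota''f^-$. There is a measure $\mu$ with
$B(\iota x,\iota x')=\int_K xx'\,d\mu$. Therefore $B_1(\xi,\eta)$ is the value
at $\mu$ of the product $f^+f^-$ in the algebra $C(K)''$, and this product is
zero.
\end{proof}

In the next theorem no lattice structure is assumed on $F$. The proof that
$F\subset E^\sharp$ follows ideas of Godefroy and Talagrand; see \cite{God}.

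\begin{theorem}\label{t:lattice}
Let $E$ be a Banach lattice and $F$ a real Banach space. Then every isometric
isomorphism $s\colon E'\to F'$ is balanced. Consequently $\PP nE$ and $\PP nF$
are isometrically isomorphic for every $n$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:band}, it is enough to show that $F\subset E^\sharp$. Let
$z_\alpha\downarrow0$ in $Z=E'$. Passing to a tail, we may suppose that
$z_\alpha\le z_0$ for all $\alpha$. The net has a weak$^*$ limit $\zeta\in Z''$,
which vanishes on $E$. We must show that $\zeta$ vanishes on $F$, and for this
we check the hypothesis of Lemma~\ref{l:godefroy}.

For $\xi\in B_{Z'}$ and $\alpha_1\le\dots\le\alpha_m$ we have
\[
\sum_{i<m}|\xi(z_{\alpha_i}-z_{\alpha_{i+1}})|\le|\xi|(z_0)\le\|z_0\|.
\]
Given a nonempty open set $O\subset B_{Z'}$, let $M$ be the supremum of all such
sums with $\xi\in O$. Given $\eps>0$, fix $\alpha_1\le\dots\le\alpha_m$ for
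which the open set $O'$ of those $\xi\in O$ where the sum exceeds $M-\eps$ is
nonempty. Appending one more index shows that
$|\xi(z_{\alpha_m}-z_\alpha)|<\eps$ for all $\xi\in O'$ and
$\alpha\ge\alpha_m$. Hence $|\zeta-z_{\alpha_m}|\le\eps$ on $O'$. As
$z_{\alpha_m}$ is continuous, $O'$ has a nonempty open subset on which $\zeta$
oscillates by at most $3\eps$.
\end{proof}

\begin{theorem}\label{t:regular}
Let $E$ and $F$ be Banach lattices and let $s\colon E'\to F'$ be a lattice
isomorphism. Then $\bar s$ is an isomorphism of $\PP nE$ onto $\PP nF$. It
restricts to lattice isomorphisms of $\Preg nE$ onto $\Preg nF$ and of $\Po nE$
onto $\Po nF$. If $s$ is an isometry, these preserve both the supremum norm and
the regular norm.
\end{theorem}

\begin{proof}
Each $y\in F$ is order continuous on $F'$, so $J$ is a lattice homomorphism of
$F$ into $E^\sharp$. By Proposition~\ref{p:band}, $s$ is balanced, and
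Proposition~\ref{p:transfer} applies. The operations $s_i$ and their inverses
preserve positive forms. So $\bar s$ is a lattice isomorphism between the spaces
of regular polynomials. In particular $|\bar sP|=\bar s|P|$, which gives the
assertion about the regular norm.

Let $n\ge2$ and let $A$ be symmetric and orthosymmetric. For fixed
$y_3,\dots,y_n\in F$, the bilinear form
$(s_3\cdots s_nA)(\cdot,\cdot,y_3,\dots,y_n)$ on $E$ is symmetric and
orthosymmetric, because these properties pass to pointwise limits. By
Proposition~\ref{p:band}, $\Phi A$ vanishes when its first two arguments are
disjoint. Being symmetric, $\Phi A$ is orthosymmetric. The same argument applies
to $s^{-1}$.
\end{proof}

\section{A bilinear form on chains of finite sets}

We now prepare the counterexample. This section is independent of the previous
two. Let $G=\{-1,1\}^{\N}$, with the product topology. For a nonempty finite set
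$S\subset\N$ and $\chi\in G$, put
\[
f_S(\chi)=\max_{t\in S}\chi(t),\qquad d_S(\chi)=\chi(\max S)\,f_S(\chi).
\]
These functions take the values $\pm1$ and depend only on the restriction of
$\chi$ to $S$. If $\chi$ is constant on $S$, then $d_S(\chi)=1$.

We write $S<T$ if $\max S<\min T$. A \emph{string} is a finite, possibly empty,
sequence $\alpha=(S_1,\dots,S_r)$ of nonempty finite subsets of $\N$ with
$S_1<\dots<S_r$. Its length is $|\alpha|=r$, and juxtaposition denotes
concatenation. We define $\chi_\alpha\in G$ by
\[
\chi_\alpha(t)=(-1)^{\#\{i\,:\,\max S_i<t\}}.
\]
For two strings $\alpha$ and $\beta$, let
\begin{equation}\label{e:kappa}
\kappa(\alpha,\beta)=\prod_{S\in\alpha,\;T\in\beta}\sgn(\max T-\max S)\;
\prod_{S\in\alpha}d_S(\chi_\beta)\;\prod_{T\in\beta}d_T(\chi_\alpha),
\end{equation}
where $\sgn0=0$ and an empty product is $1$. The first product is the sign rule
of the exterior algebra. The other two are the correction mentioned in the
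introduction.

\begin{lemma}\label{l:kappa}
The function $\kappa$ has the following properties.
\begin{enumerate}
\item[(a)] $|\kappa(\alpha,\beta)|\le1$ and
$\kappa(\beta,\alpha)=(-1)^{|\alpha||\beta|}\kappa(\alpha,\beta)$.
\item[(b)] Suppose that the members of $\alpha,\beta$ lie in $[1,t]$ and those
of $\alpha',\beta'$ lie in $(t,\infty)$. Then
$\kappa(\alpha\alpha',\beta\beta')=\rho\,\kappa(\alpha,\beta)$, where $\rho$
depends only on $\alpha'$, $\beta'$ and the parities of $|\alpha|$ and
$|\beta|$.
\item[(c)] Let $\alpha SS'\alpha'$ be a string, and put $p=\max S$ and
$p'=\max S'$. Suppose that every member of the string $\beta$ is either disjoint
from $[p,p']$ or contained in $(p,p')$. Then
\[
\kappa(\alpha SS'\alpha',\beta)
=f_S(\chi_\beta)\,f_{S'}(\chi_\beta)\,\kappa(\alpha\alpha',\beta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Exchanging $\alpha$ and $\beta$ changes each of the $|\alpha||\beta|$ signs
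in the first product, and exchanges the other two products.

(b) The function $\chi_{\alpha\alpha'}$ equals $\chi_\alpha$ on $[1,t]$ and
$(-1)^{|\alpha|}\chi_{\alpha'}$ on $(t,\infty)$, and similarly for
$\chi_{\beta\beta'}$. The signs coming from $\alpha$ and $\beta'$ are all $1$,
and those coming from $\alpha'$ and $\beta$ have product
$(-1)^{|\alpha'||\beta|}$. The claim now follows from (\ref{e:kappa}).

(c) No member of $\beta$ has maximum $p$. So the factors of (\ref{e:kappa})
indexed by $S$ have product
\[
\prod_{T\in\beta}\sgn(\max T-p)\cdot d_S(\chi_\beta)
=\chi_\beta(p)\,d_S(\chi_\beta)=f_S(\chi_\beta),
\]
and likewise for $S'$. The functions $\chi_{\alpha SS'\alpha'}$ and
$\chi_{\alpha\alpha'}$ agree outside $(p,p']$, and each is constant on
$(p,p']$. Hence $d_T$ has the same value at both of them, for every
$T\in\beta$. The remaining factors are unchanged.
\end{proof}

The hypothesis of (c) can fail for a particular string $\beta$. We make such a
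failure improbable by averaging.

A \emph{block} is a set $b\subset\N$ with $k^2$ elements for some $k=k(b)\ge1$.
We divide it into $k$ \emph{groups} $b^1<\dots<b^k$ of $k$ elements each, and we
put
\[
f_b=\frac1k\sum_{l=1}^kf_{b^l}\in C(G).
\]
We write $b\prec c$ if $b<c$ and $k(b)<k(c)$. A \emph{chain} is a finite,
possibly empty, sequence of blocks $u=(b_1\prec\dots\prec b_r)$, and $|u|=r$.
Choosing one group from each block of $u$, uniformly and independently, gives a
random string. For chains $u$ and $v$ we define
\[
\pair uv=\mathbb E\,\kappa(\alpha,\beta),
\]
where $\alpha$ and $\beta$ are independent random strings obtained from $u$ and
$v$. By independence, parts (a) and (b) of Lemma~\ref{l:kappa} hold for
$\pair\cdot\cdot$, with chains in place of strings. Note that
$\pair\emptyset\emptyset=1$.

Fix a free ultrafilter $\mathcal V$ on $\N$. There is an ultrafilter
$\mathcal U$ on the set of blocks such that
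\[
\lim_{b\to\mathcal U}\phi(b)=\lim_{k\to\mathcal V}\;\lim_{t_1\to\mathcal V}
\cdots\lim_{t_{k^2}\to\mathcal V}\phi(\{t_1,\dots,t_{k^2}\})
\]
for every function $\phi$ with values in a compact Hausdorff space. In this
limit we have $t_1<\dots<t_{k^2}$ for almost all choices. For each block $b$,
the set $\{c:b\prec c\}$ belongs to $\mathcal U$. Let $\mathcal W$ be the
ultrafilter on pairs $(b,c)$ of blocks that corresponds to the iterated limit
$\lim_{b\to\mathcal U}\lim_{c\to\mathcal U}$.

\begin{lemma}\label{l:symmetry}
The products $f_bf_c$ converge weakly to $1$ in $C(G)$ along $\mathcal W$.
\end{lemma}

\begin{proof}
Let $\mu$ be a probability measure on $G$. We take limits in the weak$^*$
topology of $L_\infty(\mu)$, for which multiplication is separately continuous.
Put $\omega_t(\chi)=(1-\chi(t))/2$ and $\omega=\lim_{t\to\mathcal V}\omega_t$,
so that $0\le\omega\le1$. We have $f_S=1-2\prod_{t\in S}\omega_t$. Therefore
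\[
\lim_{b\to\mathcal U}f_b=\lim_{k\to\mathcal V}(1-2\omega^k)
=1-2\cdot1_{\{\omega=1\}}.
\]
The square of this function is $1$. Hence $\int f_bf_c\,d\mu\to1$ along
$\mathcal W$.
\end{proof}

\begin{definition}
Let $\eps>0$. A finitely supported probability $\pi$ on the pairs $b\prec c$ is
\emph{$\eps$-admissible} if
\[
\Bigl|\sum_{b,c}\pi(b,c)\pair{ubcw}v-\pair{uw}v\Bigr|\le\eps
\]
whenever $u,v,w$ are chains and $ubcw$ is a chain for every $(b,c)$ in the
support of $\pi$.
\end{definition}

The next result is the key to the construction. What matters is that the
estimate is uniform in $v$ and $w$, however long these chains are.

\begin{proposition}\label{p:admissible}
For every $\eps>0$, every set $H\in\mathcal W$ supports an $\eps$-admissible
probability.
\end{proposition}

\begin{proof}
Fix an integer $h\ge12/\eps$. For $b\prec c$, let $I_{b,c}$ be the interval
$[\min b,\max c]$ of $\N$. Its indicator function tends weakly to $0$ in $c_0$
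along $\mathcal W$. By Lemma~\ref{l:symmetry} and Mazur's theorem in
$C(G)\oplus c_0$, there is a finitely supported probability $\pi$ on the pairs
$b\prec c$ in $H$ such that
\begin{equation}\label{e:mazur}
\Bigl\|\sum\pi(b,c)(1-f_bf_c)\Bigr\|_\infty\le\frac\eps3,\qquad
\Bigl\|\sum\pi(b,c)1_{I_{b,c}}\Bigr\|_\infty\le\frac\eps{6h^3}.
\end{equation}
Let $u,v,w$ be as in the definition. Let $Y$ be the union of the blocks $a$ of
$v$ with $k(a)\le h$. Since $k$ is strictly increasing along a chain, $Y$ has at
most $h^3$ elements.

Case 1: $I_{b,c}$ meets $Y$. By (\ref{e:mazur}), these pairs have total mass at
most $\eps/6$. For each of them, $|\pair{ubcw}v-\pair{uw}v|\le2$.

Case 2: $I_{b,c}$ does not meet $Y$. Let $\alpha SS'\alpha'$ and $\beta$ be the
random strings obtained from $ubcw$ and $v$, and let $p=\max S$, $p'=\max S'$.
Suppose that the hypothesis of Lemma~\ref{l:kappa}(c) fails. Then some
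$T\in\beta$ meets $[p,p']$, and the interval $[\min T,\max T]$ contains $p$ or
$p'$. As $T$ meets $I_{b,c}$, it is a group of a block $a$ with $k(a)>h$.

The intervals spanned by the various groups of the blocks of $v$ are pairwise
disjoint. So a given integer lies in at most one of them. A given group of a
block with $k(a)>h$ is chosen with probability less than $1/h$, and $\beta$ is
independent of $p$ and $p'$. Hence the hypothesis fails with probability at most
$2/h$. When it holds, we have
\[
|\kappa(\alpha SS'\alpha',\beta)-\kappa(\alpha\alpha',\beta)|
\le1-f_S(\chi_\beta)f_{S'}(\chi_\beta).
\]
The right hand side is always nonnegative, and $S,S',\beta$ are independent.
Taking expectations, we obtain
\[
|\pair{ubcw}v-\pair{uw}v|\le\mathbb E\,(1-f_bf_c)(\chi_\beta)+\frac4h.
\]

The distribution of $\beta$ does not depend on $(b,c)$. We now sum against $\pi$
and use (\ref{e:mazur}). The two cases together contribute at most
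$\eps/3+\eps/3+4/h\le\eps$.
\end{proof}

\section{Preduals with non-isomorphic spaces of polynomials}

This section is devoted to the proof of our main result.

\begin{theorem}\label{t:main}
Over either scalar field, there are Banach spaces $E$ and $F$ with the following
properties.
\begin{enumerate}
\item[(a)] $E'$ and $F'$ are isometrically isomorphic.
\item[(b)] For every $n\ge2$, the space $\PP nF$ contains an isomorphic copy of
$\ell_\infty(\cc)$ and has cardinality $2^{\cc}$.
\item[(c)] For every $n\ge1$, the space $\PP nE$ has cardinality $\cc$.
\end{enumerate}
In particular, $\PP nE$ and $\PP nF$ are not isomorphic for any $n\ge2$.
\end{theorem}

\subsection{The spaces $E$ and $F$}

Let $\Lambda$ be the vector space that has the countable set of chains as a
basis, and let $\|\cdot\|_1$ be the $\ell_1$ norm for this basis. Let
$\Lambda_0$ and $\Lambda_1$ be the spans of the chains of even and of odd
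length. We extend $\pair\cdot\cdot$ to a bilinear form on $\Lambda$. It is
symmetric on $\Lambda_0$ and alternating on $\Lambda_1$. Let $x\in\Lambda$, and
let $w$ be a chain such that $uw$ is a chain for every $u$ occurring in $x$. We
then say that $w$ \emph{follows} $x$, and we define $xw$ by linearity.

Let $\Gamma=[0,1)$. For $i=0,1$, let $V_i$ be the space of finitely supported
functions from $\Gamma$ to $\Lambda_i$. We write $e_\gamma\otimes x$ for the
function with value $x$ at $\gamma$ and $0$ elsewhere.

Call an element of $\Lambda$ \emph{rational} if its coefficients lie in
$\mathbb Q+i\mathbb Q$. A \emph{step function} is a function from $\Gamma$ to
the rational elements of $\Lambda_1$ that, for some $N$, is constant on each
interval $[l/N,(l+1)/N)$. There are countably many step functions. Let
$(g_j)_{j\ge1}$ be a sequence in which each of them occurs infinitely often. Put
$M_j=1+\max_\gamma\|g_j(\gamma)\|_1$ and $m_0=1$, and choose integers $m_j$ with
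\begin{equation}\label{e:lacunary}
m_j\ge2M_j\,m_{j-1}^{\,j-1}\qquad(j\ge1).
\end{equation}

\begin{definition}
The \emph{generators} are the following elements of $V_0\cup V_1$.
\begin{enumerate}
\item[(I)] $e_\gamma\otimes u$, where $\gamma\in\Gamma$ and $u$ is a chain.
\item[(II)] $\eps^{-1/2}\,e_\gamma\otimes\bigl(\sum\pi(b,c)\,ubcw-uw\bigr)$,
where $\gamma\in\Gamma$, $0<\eps\le1$, $\pi$ is $\eps$-admissible, and $ubcw$ is
a chain for all $(b,c)$ in the support of $\pi$.
\item[(III)] $m_j^{-1}\sum_{\gamma\in\Delta}e_\gamma\otimes g_j(\gamma)w$, where
$j\ge1$, the set $\Delta\subset\Gamma$ has at most $m_j^{\,j}$ elements, and $w$
follows every value of $g_j$.
\end{enumerate}
\end{definition}

For $x\in V_i$, put
\[
\|x\|=\inf\Bigl\{\sum_l|\lambda_l|:x=\sum_l\lambda_lx_l,\
\text{each $x_l$ a generator in $V_i$}\Bigr\},
\]
where the sums are finite. This is a seminorm, since the generators of type (I)
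span $V_i$. We define $E$ and $F$ to be the completions of $V_1$ and $V_0$
respectively, after dividing by the null space of the seminorm. Thus $E'$
consists of the linear functionals on $V_1$ that are bounded on the generators,
and the norm of a functional is its supremum on the generators. The same holds
for $F'$ and $V_0$.

\begin{lemma}\label{l:generators}
Any two generators $x$ and $y$ satisfy
$\sum_\gamma|\pair{x(\gamma)}{y(\gamma)}|\le2$.
\end{lemma}

\begin{proof}
For $a\in\Lambda$, let $q(a)=\sup_v|\pair av|$, the supremum being over all
chains. If each of $a,a'$ lies in $\Lambda_0$ or $\Lambda_1$, then
\[
|\pair a{a'}|=|\pair{a'}a|\le q(a)\|a'\|_1,\qquad q(a)\le\|a\|_1.
\]
A generator of type (I) or (II) has at most one nonzero value $a$, and
$q(a)\le1$. For type (II) we have more precisely $q(a)\le\eps^{1/2}$ and
$\|a\|_1\le2\eps^{-1/2}$. All values of generators of types (I) and (III) have
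$\ell_1$ norm at most $1$.

It follows that the sum is at most $1$ unless both generators are of type (II)
or both are of type (III). If both are of type (II), with parameters
$\eps\le\eps'$, the sum is at most $\eps^{1/2}\cdot2(\eps')^{-1/2}\le2$.

If both are of type (III), with indices $i<j$, then the sum has at most
$m_i^{\,i}$ nonzero terms. Each is at most $M_j/m_j$, and so the sum is at most
$1$ by (\ref{e:lacunary}).

Finally, suppose that both are of type (III) with the same index $j$. Each term
is then a multiple of $\pair{aw}{aw'}$, where $a=g_j(\gamma)\in\Lambda_1$ and
the chains $w,w'$ follow $a$. All chains occurring in $a$ have odd length. So
Lemma~\ref{l:kappa}(b) gives $\pair{aw}{aw'}=\rho\pair aa$ for a scalar $\rho$.
This is zero, because the form is alternating on $\Lambda_1$.
\end{proof}

\subsection{The isometry of the duals}

Let $x\in V_i$. Then $\mathcal U$-almost every block $b$ follows all the values
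of $x$, and we may define $xb\in V_{1-i}$ by $(xb)(\gamma)=x(\gamma)b$. If $x$
is a generator, then $xb$ is a generator of the same type for almost every $b$.
Therefore the formula
\[
(sz)(y)=\lim_{b\to\mathcal U}z(yb)\qquad(z\in E',\ y\in V_0)
\]
defines a linear map $s\colon E'\to F'$ with $\|s\|\le1$. The same formula
defines a linear map $r\colon F'\to E'$ with $\|r\|\le1$.

\begin{proposition}\label{p:isometry}
The maps $r$ and $s$ are inverse to each other. Hence $s$ is an isometric
isomorphism of $E'$ onto $F'$.
\end{proposition}

\begin{proof}
Let $z\in E'$ and let $x=e_\gamma\otimes u$, where $u$ has odd length. Put
\[
L=(rsz)(x)-z(x)=\lim_{(b,c)\to\mathcal W}z(xbc)-z(x),
\]
and suppose that $L\neq0$. Let $H$ be the set of pairs $(b,c)$ for which $ubc$
is a chain and $|z(xbc)-z(x)-L|\le|L|/2$. Then $H\in\mathcal W$. For each
$0<\eps\le1$, Proposition~\ref{p:admissible} provides an $\eps$-admissible
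probability $\pi$ supported by $H$. Evaluating $z$ at the corresponding
generator of type (II), with $w$ empty, we find that
\[
\|z\|\ge\eps^{-1/2}\Bigl|\sum\pi(b,c)\bigl(z(xbc)-z(x)\bigr)\Bigr|
\ge\eps^{-1/2}|L|/2.
\]
This is impossible for small $\eps$. So $rsz$ and $z$ agree on a spanning subset
of $V_1$, and $rs$ is the identity. The same argument with chains of even length
shows that $sr$ is the identity.
\end{proof}

\subsection{The polynomials on $E$ and $F$}

We begin with $F$, where there are many polynomials.

\begin{proposition}\label{p:many}
For every $n\ge2$, the space $\PP nF$ contains an isomorphic copy of
$\ell_\infty(\cc)$.
\end{proposition}

\begin{proof}
For $a\in\ell_\infty(\Gamma)$ and $y,y'\in V_0$, put
\[
B^a(y,y')=\sum_\gamma a_\gamma\pair{y(\gamma)}{y'(\gamma)}.
\]
By Lemma~\ref{l:generators}, $B^a$ defines a bilinear form on $F$ of norm at
most $2\|a\|_\infty$. Let $y_\gamma=e_\gamma\otimes\emptyset$, so that
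$\|y_\gamma\|\le1$. By the same lemma, $\psi(y)=\pair{\emptyset}{y(0)}$ defines
an element of $F'$ of norm at most $2$. For $a\in\ell_\infty(\Gamma)$ with
$a_0=0$, let
\[
Q_a(y)=\psi(y)^{n-2}B^a(y,y).
\]
Then $Q_a(y_0+y_\gamma)=a_\gamma$ for $\gamma\ne0$. It follows that
$2^{-n}\|a\|_\infty\le\|Q_a\|\le2^{n-1}\|a\|_\infty$, and the linear map
$a\mapsto Q_a$ is the required embedding.
\end{proof}

We turn to $E$. We refer to the elements $e_\gamma\otimes u$, with $|u|$ odd, as
the \emph{basis vectors over $\gamma$}. A form $A\in\LL nE$ is \emph{carried} by
a set $\Gamma_0\subset\Gamma$ if it vanishes on every $n$-tuple of basis vectors
in which some vector lies over a point outside $\Gamma_0$.

\begin{proposition}\label{p:few}
Every symmetric form $A\in\LL nE$ is carried by a countable set.
\end{proposition}

\begin{proof}
We use induction on $n$. Let $P$ be the polynomial associated with $A$.

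\medskip\noindent
Step 1. We split $\Gamma$ into countable sets over which $P$ is additive. Join
two distinct points $\gamma$ and $\delta$ by an edge if $A$ is nonzero on some
$n$-tuple of basis vectors containing a vector over $\gamma$ and a vector over
$\delta$. If $n=1$, there are no edges. If $n\ge2$, each of the countably many
forms $A(e_\gamma\otimes u,\cdot,\dots,\cdot)$ is carried by a countable set, by
the inductive hypothesis. So $\gamma$ has only countably many neighbours. In
both cases the connected components of the graph are countable. Moreover,
\begin{equation}\label{e:additive}
P(x_1+\dots+x_N)=P(x_1)+\dots+P(x_N)
\end{equation}
whenever $x_1,\dots,x_N\in V_1$ are supported in different components.

\medskip\noindent
Step 2. Suppose that $A$ is not carried by a countable set. Then there are
uncountably many components $C$ such that $A$ does not vanish on the functions
in $V_1$ supported in $C$. By polarisation, and by continuity on finite
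dimensional subspaces, each such $C$ supports some $x_C\in V_1$ with rational
values and $P(x_C)\ne0$.

Each $x_C$ agrees on its finite support with some step function. There are only
countably many step functions. So we can find a step function $g$, an integer
$p$, a number $\delta>0$, a scalar $\lambda\in\{\pm1,\pm i\}$ and infinitely
many of these vectors, $x_1,x_2,\dots$, with the following properties. They are
supported in different components, each support has at most $p$ points, each
$x_l$ agrees with $g$ on its support, and
$\operatorname{Re}\lambda P(x_l)\ge\delta$ for all $l$.

\medskip\noindent
Step 3. Let $j>n$ be an index with $g_j=g$, and let
$N=\lfloor m_j^{\,j}/p\rfloor$. Then $x=m_j^{-1}(x_1+\dots+x_N)$ is a generator
of type (III), with $w$ empty. By (\ref{e:additive}),
\[
\|P\|\ge|P(x)|\ge\delta\,m_j^{-n}\lfloor m_j^{\,j}/p\rfloor.
\]
There are infinitely many such $j$, and the right hand side tends to infinity
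with $j$. This contradiction completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part (a) is Proposition~\ref{p:isometry}. A polynomial on $F$ is determined by
the values of its symmetric form on $\cc$ tuples of generators of type (I), so
$\PP nF$ has at most $2^{\cc}$ elements. Together with
Proposition~\ref{p:many}, this gives (b).

The set $\Gamma$ has $\cc$ countable subsets. A form carried by a given
countable set is determined by countably many scalars. Hence $\PP nE$ has at
most $\cc$ elements, by Proposition~\ref{p:few}. It has at least $\cc$, since
$E'$ is isometric to the nonzero space $F'$. This proves (c).
\end{proof}

\begin{corollary}
Let $E$ and $F$ be the spaces of Theorem~\ref{t:main}, and let $n\ge2$.
\begin{enumerate}
\item[(a)] The spaces $\LL nE$ and $\LL nF$ are isometrically isomorphic, but
the $n$-fold symmetric projective tensor products of $E$ and $F$ are not
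isomorphic.
\item[(b)] In the complex case, the algebras of entire functions of bounded type
on $E$ and on $F$ are not isomorphic, even as vector spaces. The same holds for
the algebras of bounded holomorphic functions, and of uniformly continuous
holomorphic functions, on the open unit balls.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Each of the operations $s_i$ in the proof of Proposition~\ref{p:transfer}
is an isometric bijection. The duals of the symmetric tensor products are
$\PP nE$ and $\PP nF$.

(b) A function in one of these algebras is determined by its Taylor series at
the origin. So the algebras over $E$ have at most $\cc^{\aleph_0}=\cc$ elements,
while those over $F$ contain $\PP2F$.
\end{proof}

The isometry $s$ cannot be balanced, by Proposition~\ref{p:transfer}. This
failure can be seen directly, and it already occurs for separable spaces.

\begin{example}
Replace $\Gamma$ by a single point and keep only the generators of types (I) and
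(II). We obtain separable spaces $E_0$ and $F_0$, and the proof of
Proposition~\ref{p:isometry} gives an isometric isomorphism
$s\colon E_0'\to F_0'$. By Lemma~\ref{l:generators}, $B=\pair\cdot\cdot$ is a
bounded form on $E_0$. Let $y\in F_0$ be the empty chain. Then $Jy$ is the
weak$^*$ limit along $\mathcal U$ of the chains that consist of a single block.
If $b\prec c$, then (\ref{e:kappa}) gives $\pair bc=1$ and $\pair cb=-1$. Hence
\[
B_1(Jy,Jy)=1,\qquad B_2(Jy,Jy)=-1.
\]
\end{example}

Thus separability cannot replace the hypotheses of Theorems~\ref{t:l1} and
\ref{t:lattice} in the assertion that $s$ is balanced. We do not know whether
two separable preduals of the same space can have non-isomorphic spaces of
polynomials.

\end{document}
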